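\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\qb}{\overline{q}}
\allowdisplaybreaks

\begin{document}

\title{\textbf{A short proof of Chen's presentation of the skein algebras of planar surfaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be a commutative ring in which $q^{\frac12}$ and $q+q^{-1}$ are units. Chen showed that the Kauffman bracket skein algebra of $\Sigma_{0,n+1}$ over $R$ is defined by commuting relations and quantized trace identities. We give a short proof. The relations are read off from one state sum and one local rule, and their completeness follows from an induction on noncrossing partitions.
\end{abstract}

\section{Introduction}

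Let $R$ be a commutative ring with a chosen unit $q^{\frac12}$. The {\it Kauffman bracket skein algebra} $\mathcal S(\Sigma;R)$ of an oriented surface $\Sigma$ is spanned by the framed links in $\Sigma\times[0,1]$, subject to isotopy and to
$$L_\times=q^{\frac12}L_\infty+q^{-\frac12}L_0,\qquad L\sqcup\bigcirc=-(q+q^{-1})L.$$
In a product $ab$, the factor $a$ lies above $b$. The isotopy classes of {\it multi-curves}, that is, of disjoint unions of noncontractible simple closed curves in $\Sigma$, form an $R$-basis \cite[Corollary 4.1]{SW07}.

Problem 1.92 (J) of \cite{Ki97} asks for the structure of this algebra. Generators were found by Bullock \cite{Bu99} and by Przytycki and Sikora \cite{PS00}, and presentations for small surfaces in \cite{BP00,CL22,Ch24b}. Chen \cite{Ch24} gave a presentation for every planar surface $\Sigma_{0,n+1}$, assuming that $q+q^{-1}$ is invertible. His proof rests on the main theorem of \cite{Ch22}, which says that relations of degree at most $6$ suffice and is proved by a long induction on knot diagrams. The relations themselves are then computed one at a time. More recently, Kim, L\^e and Yu \cite{KLY26} gave an algorithm that produces a presentation for any given surface of finite type. Its generators depend on a triangulation, and its relations are calculated separately for each surface.

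We reprove Chen's theorem, for all $n$ and all such $R$, without using any result of \cite{Ch22,Ch24}. Besides the basis of multi-curves, we need only the normal position of a multi-curve with respect to a system of arcs. There are two simplifications. First, one state sum (Lemma \ref{lem:necklace}) and one rule for a shared puncture (Lemma \ref{lem:overlap}) give the relations with almost no calculation. Second, the associated graded algebra has a basis indexed by noncrossing partitions, and in this basis the degree bound takes about a page (Lemma \ref{lem:key}).

Several ingredients are borrowed. The elements $s_I$ below, some special cases of the state sum, and a form of the local rule are from \cite{Ch24}. Comparing reductions at two disjoint triples of indices has a counterpart for arcs of a knot in \cite{Ch22}. Passing to an associated graded algebra is standard; see \cite{CL22,KLY26}. Ours is closely related to Muller's skein algebra of a marked disk \cite{Mu16}. Set partitions are resolved into noncrossing ones, by different rules, in \cite{Rh17}.

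Section 2 recalls the classical relations. Section 3 sets up the two rules, lists the relations and proves the main result, Theorem \ref{thm:main}. We write the relations more compactly than \cite{Ch24} does; Remark \ref{rmk:compare} compares the two lists and corrects some printed coefficients. Section 4 verifies the relations of type I.

Put $\qb=q^{-1}$ and $\alpha=q+\qb$, and assume that $\beta=\alpha^{-1}$ exists in $R$. Draw $\Sigma=\Sigma_{0,n+1}$ as a round disk, with punctures $\mathsf p_1,\ldots,\mathsf p_n$ in order along a concentric circle, and let $\mathcal S_n=\mathcal S(\Sigma;R)$. Let $\gamma_i$ be the radial segment from $\mathsf p_i$ to the boundary, and let $\gamma=\bigcup_i\gamma_i$.

For $I\subseteq[n]=\{1,\ldots,n\}$, let $t_I$ be the boundary of a thin neighborhood of the convex hull of $\{\mathsf p_i\colon i\in I\}$, with $t_\emptyset=-\alpha$. As in \cite{Ch24}, the direction of the numbering is such that $t_{12}t_{34}$ has coefficient $q^2$ in $t_{13}t_{24}$. The $t_i$ are central. Put
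$$s_I=\sum_{K\subseteq I}t_{I\setminus K}\prod_{k\in K}(\beta t_k),\qquad s_{ii}=\alpha-\beta t_i^2.$$
Thus $s_\emptyset=-\alpha$, $s_i=0$, $s_{ij}=t_{ij}+\beta t_it_j$, and
\begin{equation}
s_{ijk}=t_{ijk}+\beta(t_is_{jk}+t_js_{ik}+t_ks_{ij})-\beta^2t_it_jt_k. \label{eq:sijk}
\end{equation}
The generating set will be
$$\mathfrak S_n=\{t_i\}\cup\{s_{ij}\colon i<j\}\cup\{s_{ijk}\colon i<j<k\}.$$
In every identity, the digits $1,2,\ldots,m$ in subscripts stand for {\it arbitrary distinct indices in cyclic order}. Juxtaposition of subscripts means union.

\section{The classical relations}

For $R=\mathbb C$ and $q^{\frac12}=-1$, the algebra $\mathcal S_n$ is the ring of conjugation invariants of $n$ matrices in ${\rm SL}(2,\mathbb C)$ \cite{PS00}. The element $s_I$ is then minus the trace of the product of the traceless parts of the matrices indexed by $I$. This commutative ring is defined by the relations
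\begin{align*}
&2s_{a_1a_2a_3}s_{b_1b_2b_3}=\det(s_{a_ib_j})&&\text{(type I)},\\
&s_{a_1c}s_{a_2a_3a_4}-s_{a_2c}s_{a_1a_3a_4}+s_{a_3c}s_{a_1a_2a_4}-s_{a_4c}s_{a_1a_2a_3}=0&&\text{(type II)},
\end{align*}
where the $a_i$ and the $b_j$ are increasing; see \cite{Dr03}. This explains the names given below to the relations of degrees $6$ and $5$. We will not use the classical result.

\section{The ideal of relations}

\subsection{Notations and two rules}

Let $\Delta$ be a small disk at the center of $\Sigma$. Mark some disjoint short intervals on $\partial\Delta$, called {\it legs}. For a nonempty set $I$ of legs, let $[I]$ be the union of the straight sides of the convex hull of $I$. For disjoint sets, $[I][J]$ is the tangle with $[I]$ above $[J]$, taken modulo the skein relations. The {\it runs} of $(I,J)$ are the maximal strings of cyclically consecutive elements of $I\cup J$ that lie wholly in $I$ or wholly in $J$.

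\begin{lem}\label{lem:necklace}
Let $K_1,\ldots,K_{2m}$ be the runs of $(I,J)$ in cyclic order, with $K_1\subseteq I$ and $m\ge2$. For $\emptyset\ne c\subseteq[2m]$, cut the cycle of runs after $K_k$ for each $k\in c$, and let $X_c$ be the product of $[L]$ over the resulting pieces $L$. Let $X_\emptyset=-\alpha[I\cup J]$. Then
$$[I][J]=\sum_{c\subseteq[2m]}q^{\sum_{k\in c}(-1)^k}X_c.$$
\end{lem}

\begin{proof}
The symmetric difference of the two hulls is a necklace of $2m$ beads, one for each run, and successive beads touch at a crossing. One smoothing of the crossing after $K_k$ joins the two beads; its coefficient is $q^{\frac12}$ for odd $k$ and $\qb^{\frac12}$ for even $k$. The other smoothing separates them and has the inverse coefficient. Joining everywhere gives $[I\cup J]$ and a trivial circle, with coefficient $1$. Separating exactly at the crossings in $c\neq\emptyset$ gives $X_c$, with the stated coefficient.
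\end{proof}

For four runs $(A,B,C,D)$ the lemma reads
\begin{align}
[AC][BD]={}&\alpha[ABCD]+q^2[AB][CD]+\qb^2[BC][DA] \nonumber\\
&+[A][BCD]+[B][CDA]+[C][DAB]+[D][ABC] \nonumber\\
&+q\big([A][B][CD]+[AB][C][D]\big) \nonumber\\
&+\qb\big([A][BC][D]+[B][C][DA]\big)+[A][B][C][D]. \label{eq:four}
\end{align}

To obtain identities in $\mathcal S_n$, assign a puncture to each leg, respecting the cyclic order. A {\it lasso} is an arc outside $\Delta$ that leaves one end of a leg, encircles the assigned puncture $\mathsf p_i$, and returns to the other end. A {\it cap} joins the two ends directly. The {\it closure} of a tangle is obtained by attaching
$$\text{lasso}+\beta t_i\cdot\text{cap}$$
to every leg. When the punctures are distinct, the closure of $[I]$ is $s_I$. Any term containing a factor with a single leg closes to zero, since $t_i-\alpha\beta t_i=0$. For example, the runs $(1,2,3,J)$, with $J$ nonempty, give
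\begin{equation}
s_{13}s_{2J}=\alpha s_{123J}+q^2s_{12}s_{3J}+\qb^2s_{23}s_{1J}+s_{123}s_J. \label{eq:ear}
\end{equation}

Two adjacent legs may share a puncture $\mathsf p_i$. We then call them $i$ and $i'$, where {\it the lasso of $i$ passes above that of $i'$}. They may come in either order. The closures of $[ii'J]$ and $[i'iJ]$ are denoted by $s_{ii'J}$ and $s_{i'iJ}$. Suppose that, in a product of brackets, no $i'$ occurs in an earlier factor than its partner $i$. Then the factors can be closed at separate heights, so the closure of the product is the product of the closures. In each of these we erase any prime whose partner is absent.

\begin{lem}\label{lem:overlap}
We have
\begin{equation}
\alpha s_{ii'J}=(1-\qb^2)t_is_{iJ}-\qb^2s_{ii}s_J,\qquad
\alpha s_{i'iJ}=(1-q^2)t_is_{iJ}-q^2s_{ii}s_J. \label{eq:square}
\end{equation}
For $I,i,J$ in cyclic order, with $I$ and $J$ nonempty,
\begin{align}
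qs_{iJ}s_{Ii}-\qb s_{Ii}s_{iJ}=(q-\qb)\big(&s_{ii}(s_{IJ}+\beta s_Is_J)\nonumber\\
&+t_i(s_{IiJ}+\beta s_Is_{iJ}+\beta s_{Ii}s_J)\big). \label{eq:exchange}
\end{align}
These identities are local at $\mathsf p_i$: they hold however the other legs are closed.
\end{lem}

\begin{proof}
Let the two legs have ends $a,b$ and $c,d$, in this order. Consider the crossingless diagrams with arcs $ad$ and $bc$, in which both arcs encircle $\mathsf p_i$ (call it $Z_2$), only $ad$ does ($Z_1$), or neither does ($Z_0$). Let $K$ be the pair of caps. The two lassos cross twice. If the first is on top, they resolve to
\begin{equation}
qZ_2+t_iZ_1+\qb Z_0+K. \label{eq:lassos}
\end{equation}
If the second is on top, $q$ and $\qb$ are interchanged.

In $[ii'J]$ the end $b$ is joined to $c$. Write $M$ for the lasso and $1$ for the cap from $a$ to $d$. Then $Z_2,Z_1,Z_0,K$ become $t_iM,-\alpha M,-\alpha,1$, so two lassos in series satisfy $M^2=-\qb t_iM-\qb^2$. For $v=M+\beta t_i$ this says $\alpha v^2=(1-\qb^2)t_iv-\qb^2s_{ii}$. This is the first formula of (\ref{eq:square}), and interchanging $q$ and $\qb$ gives the second.

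On the left side of (\ref{eq:exchange}), $Z_2$ cancels. What remains, including the terms with caps, is $q-\qb$ times
$$\alpha s_{IJ}+t_is_{I\hat\imath J}+s_Is_J+\beta t_i(s_Is_{\hat\imath J}+s_{I\hat\imath}s_J)+\beta^2t_i^2s_Is_J,$$
where $\hat\imath$ is a leg closed by a lasso alone. Substituting $s_{\hat\imath L}=s_{iL}-\beta t_is_L$ gives (\ref{eq:exchange}).
\end{proof}

Let $P=R[t_1,\ldots,t_n]$, and let $\mathcal T_n$ be the free $P$-algebra on the {\it chords} $s_{ij}$ and the {\it triangles} $s_{ijk}$. Give these degrees $2$ and $3$, and give $P$ degree $0$. We use two abbreviations in the relations.
\begin{itemize}
\item For $\#I\ge4$, the symbol $s_I$ stands for the polynomial obtained recursively by solving (\ref{eq:ear}) for $s_{123J}$, where $1,2,3$ are the three smallest elements of $I$. It has coefficients in $R$, and each of its monomials uses each index of $I$ once.
\item A symbol with primes stands for its expansion by (\ref{eq:square}). Its degree is less than the number of its subscripts.
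\end{itemize}
The {\it mirror} of a relation is obtained, after expanding the abbreviations, by reversing all products and interchanging $q$ and $\qb$. The mirror of an identity over $\mathbb Z[q^{\pm\frac12},\beta]$ is again an identity, as one sees by reflecting $[0,1]$.

\subsection{Commuting relations}

\begin{prop}\label{prop:comm}
The $t_i$ are central, and two generators whose convex hulls are disjoint commute. Identity {\rm(\ref{eq:exchange})} holds for $(I,i,J)=(1,2,3)$, $(1,2,34)$ and $(34,1,2)$. Moreover, with $[a,b]=ab-ba$,
\begin{align}
[s_{2J},s_{13}]&=(q^2-\qb^2)(s_{23}s_{1J}-s_{12}s_{3J})\qquad(J=4\text{ or }45), \label{eq:c1}\\
[s_{123},s_{12}]&=\beta t_1[s_{23},s_{12}]+\beta t_2[s_{13},s_{12}], \label{eq:c2}\\
[s_{124},s_{13}]&=(1-\qb^2)(s_{14}s_{123}-s_{134}s_{12})\nonumber\\
&\quad+(q^2-1)\beta t_1(s_{14}s_{23}-s_{12}s_{34}). \label{eq:c3}
\end{align}
\end{prop}

These are the {\it commuting relations}.

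\begin{proof}
Only the displayed identities remain to be proved. Subtracting (\ref{eq:ear}) from its mirror gives (\ref{eq:c1}). Since $t_{123}$ commutes with $s_{12}$, (\ref{eq:sijk}) gives (\ref{eq:c2}). The runs $(1,1'2,3,4)$ and $(41,1',2,3)$ in (\ref{eq:four}) give
\begin{align}
s_{13}s_{124}&=\alpha s_{11'234}+q^2s_{11'2}s_{34}+\qb^2s_{14}s_{123}+s_{134}s_{12}, \label{eq:aux}\\
s_{124}s_{13}&=\alpha s_{11'234}+q^2s_{11'4}s_{23}+\qb^2s_{134}s_{12}+s_{14}s_{123}. \nonumber
\end{align}
Their difference is (\ref{eq:c3}), because $s_{11'j}=(1-\qb^2)\beta t_1s_{1j}$.
\end{proof}

\subsection{Quantized relations of type II}

\begin{prop}\label{prop:II}
In $\mathcal S_n$,
\begin{align}
s_{13}s_{245}&=\alpha s_{12345}+q^2s_{12}s_{345}+\qb^2s_{23}s_{145}+s_{45}s_{123}, \label{eq:IIa}\\
s_{13}s_{124}&=q^2s_{12}s_{134}+\qb^2s_{14}s_{123}\nonumber\\
&\quad+(1-q^2-\qb^2)s_{11}s_{234}-(q-\qb)^2t_1s_{1234}. \label{eq:IIb}
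\end{align}
\end{prop}

These are the {\it relations of type II}. Of the five rotations of (\ref{eq:IIa}), one defines the abbreviation $s_{12345}$ and the other four are new conditions.

\begin{proof}
The first is a case of (\ref{eq:ear}). For the second, expand the primes in (\ref{eq:aux}) and substitute the following case of (\ref{eq:exchange}):
\[s_{134}s_{12}=q^2s_{12}s_{134}+(1-q^2)\big(s_{11}s_{234}+t_1s_{1234}+\beta t_1s_{12}s_{34}\big).\qedhere\]
\end{proof}

\subsection{Quantized relations of type I}

The {\it relations of type I} are the following ten identities and their mirrors. Each is a closure of Lemma \ref{lem:necklace}; the runs are listed in Section \ref{sec:proofs}.

\begin{prop}\label{prop:I}
With six distinct indices,
\begin{align}
s_{13}s_{2456}={}&\alpha s_{123456}+q^2s_{12}s_{3456}+\qb^2s_{23}s_{1456}+s_{123}s_{456}, \label{eq:Ia}\\
s_{14}s_{2356}={}&\alpha s_{123456}+q^2s_{123}s_{456}+\qb^2s_{234}s_{156}\nonumber\\
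&+s_{23}s_{1456}+s_{56}s_{1234}, \label{eq:Ib}\\
s_{124}s_{356}={}&\alpha s_{123456}+q^2s_{123}s_{456}+\qb^2s_{34}s_{1256}\nonumber\\
&+s_{12}s_{3456}+s_{56}s_{1234}+\qb s_{12}s_{34}s_{56}, \label{eq:Ic}\\
s_{135}s_{246}={}&2\alpha s_{123456}+s_{123}s_{456}+s_{234}s_{156}+s_{345}s_{126}\nonumber\\
&+q^2(s_{12}s_{3456}+s_{34}s_{1256}+s_{56}s_{1234})+q^3s_{12}s_{34}s_{56}\nonumber\\
&+\qb^2(s_{23}s_{1456}+s_{45}s_{1236}+s_{16}s_{2345})+\qb^3s_{16}s_{23}s_{45}. \label{eq:Id}
\end{align}
With one repeated index,
\begin{align}
s_{123}s_{345}={}&s_{1234}s_{35}-\alpha s_{1233'45}-q^2s_{1233'}s_{45}-\qb^2s_{1235}s_{34}, \label{eq:Ie}\\
s_{135}s_{234}={}&\alpha s_{1233'45}+q^2s_{125}s_{33'4}+\qb^2s_{23}s_{1345}\nonumber\\
&+s_{15}s_{233'4}+s_{1235}s_{34}+\qb s_{15}s_{23}s_{34}, \label{eq:If}\\
s_{235}s_{134}={}&\alpha s_{1233'45}+q^2s_{15}s_{233'4}+\qb^2s_{123}s_{345}\nonumber\\
&+s_{23}s_{1345}+s_{1235}s_{34}+qs_{15}s_{23}s_{34}. \label{eq:Ig}
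\end{align}
With two repeated indices,
\begin{align}
s_{123}s_{234}={}&\alpha s_{122'3'34}+q^2s_{34}s_{122'3}+\qb^2s_{124}s_{23'3}\nonumber\\
&+s_{12}s_{23'34}+s_{1234}s_{23}+qs_{12}s_{34}s_{23}, \label{eq:Ih}\\
s_{123}s_{134}={}&s_{1234}s_{13}-\alpha s_{1'1233'4}-q^2s_{1233'}s_{14}-\qb^2s_{1'123}s_{34}. \label{eq:Ii}
\end{align}
With three repeated indices,
\begin{align}
s_{123}^2={}&\alpha s_{1'122'3'3}+\qb^2s_{1'12}s_{23'3}+s_{12}s_{123'3}+s_{1'123}s_{23}+qs_{12}s_{13}s_{23}\nonumber\\
&+s_{13}s_{122'3}+(q^2-1)\big(s_{11}s_{22'3'3}+t_1s_{122'3'3}+\beta t_1s_{13}s_{22'3}\big). \label{eq:Ij}
\end{align}
\end{prop}

\subsection{Leading terms}

Fix a {\it multidegree} $\mathbf d=(d_1,\ldots,d_n)\in\mathbb Z_{\ge0}^n$, of {\it degree} $N=\sum_id_i$. Take legs $1,\ldots,N$, and let $\ell:[N]\to[n]$ be the nondecreasing map that assigns $d_i$ legs to $\mathsf p_i$. The {\it nested closure} $\langle X\rangle$ of a tangle $X$ in $\Delta$ is obtained by joining, for each $i$, the $2d_i$ ends assigned to $\mathsf p_i$ by $d_i$ disjoint nested arcs around $\mathsf p_i$.

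The crossingless matchings of the $2N$ ends are exactly the diagrams $[\pi]=\prod_{I\in\pi}[I]$, where $\pi$ is a noncrossing partition of $[N]$, that is, a partition whose blocks have disjoint hulls. Call $\pi$ {\it admissible} if it has no singleton and $\ell$ is injective on each block. Equivalently, no arc of $[\pi]$ has both ends assigned to the same puncture. If such an arc exists, an innermost one yields either a component $t_i$ of $\langle[\pi]\rangle$ or a bigon with $\gamma_i$.

Every multi-curve can be isotoped to form no bigon with $\gamma$, and this normal position is unique up to isotopy preserving $\gamma$. Cutting along $\gamma$ leaves a disk. Therefore the elements $\langle[\pi]\rangle$, for all $\mathbf d$ and all admissible $\pi$, are exactly the multi-curves without components $t_i$. They form a $P$-basis of $\mathcal S_n$.

Filter $\mathcal S_n$ by the degree of these basis elements. If a diagram meets each $\gamma_i$ in $d_i$ points, then each of its resolutions either is an $R$-multiple of a basis element of multidegree $\mathbf d$ or has lower degree. So the associated graded algebra is $P\otimes_R\mathcal A_n$, where $\mathcal A_n=\bigoplus_{\mathbf d}\mathcal A(\mathbf d)$ is a multigraded $R$-algebra and $\mathcal A(\mathbf d)$ is free on the admissible partitions. Let $r(\mathbf d)$ be its rank.

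\begin{lem}\label{lem:leading}
Let $[N]=I_1\sqcup\cdots\sqcup I_m$, with $\#I_k\ge2$. In $\mathcal A(\mathbf d)$,
\begin{equation}
\langle[I_1]\cdots[I_m]\rangle=\begin{cases}\qb^{\,\epsilon}s_{\ell(I_1)}\cdots s_{\ell(I_m)}&\text{if $\ell$ is injective on each $I_k$},\\ 0&\text{otherwise}.\end{cases} \label{eq:leading}
\end{equation}
Here each pair $u<v$ with $\ell(u)=\ell(v)$ contributes $1$ to $\epsilon$ if $u$ is in an earlier factor than $v$, and $-1$ if it is in a later one.
\end{lem}

\begin{proof}
In the first case we may replace each $s_I$ by $t_I$. The lassos at $\mathsf p_i$ can be drawn as the nested arcs preceded by a braid, in which each pair of lassos crosses twice. Smoothing every crossing along the direction of the braid gives the nested arcs, with coefficient $q^{\pm1}$ for each pair, as in (\ref{eq:lassos}). Any other smoothing joins two adjacent ends of the nested arcs, and so lowers the degree.

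In the second case some arc has both ends assigned to one $\mathsf p_i$. A segment in $\Delta$ cutting off these $2d_i$ ends then meets the diagram fewer than $2d_i$ times, so no resolution is admissible.
\end{proof}

The {\it leading part} of one of our relations is its part of highest degree. It is obtained by deleting the terms that contain a $t_i$, an $s_{ii}$ or a prime. Let $\mathcal B_n=\bigoplus_{\mathbf d}\mathcal B(\mathbf d)$ be the $R$-algebra generated by the chords and triangles, subject to the leading parts of the commuting relations and of the relations of types I and II. There is a multigraded homomorphism
$$\theta:\mathcal B_n\to\mathcal A_n.$$
It is surjective: by Lemma \ref{lem:leading} each basis element is a unit times a product of $s_I$'s, and by (\ref{eq:ear}) these are polynomials in chords and triangles. A spanning family of $r$ elements in $R^r$ is a basis. Hence {\it $\theta$ is bijective in multidegree $\mathbf d$ as soon as $\mathcal B(\mathbf d)$ is spanned by $r(\mathbf d)$ elements}.

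\subsection{The presentation}

\begin{lem}\label{lem:low}
The map $\theta$ is bijective in degrees at most $6$.
\end{lem}

\begin{proof}
The following reductions are available in $\mathcal B_n$.
\begin{enumerate}
\item[(R1)] Generators with disjoint hulls commute. Two chords commute up to a unit and products with fewer crossings. A triangle times a chord is a combination of chords times triangles.
\item[(R2)] The five rotations of $s_{13}s_{245}$ agree modulo products of a chord and a disjoint triangle. Also, $s_{13}s_{124}$ is a combination of $s_{12}s_{134}$ and $s_{14}s_{123}$.
\item[(R3)] A product of two triangles whose hulls meet is a combination of products of three chords and products of two disjoint triangles.
\item[(R4)] On six distinct indices, let $W$ be the span of the products of two disjoint triangles and the products of three chords with at most one crossing. Modulo $W$, the rotations of $s_{13}s_{25}s_{46}$ agree, and $s_{14}s_{25}s_{36}$ is a multiple of them.
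\end{enumerate}
Indeed, (R1) and (R2) come from Propositions \ref{prop:comm} and \ref{prop:II}. Identities (\ref{eq:Ic})--(\ref{eq:Ij}), with their rotations and mirrors, cover every ordered pair of triangles that meet, and give (R3). By (\ref{eq:Ia}), each rotation of $s_{13}s_{25}s_{46}$ is $\alpha^2s_{123456}$ modulo $W$. Since $\alpha s_{14}s_{2356}$ is $s_{14}s_{25}s_{36}$ plus products with fewer crossings, (\ref{eq:Ib}) gives the rest of (R4).

By (R1), one ordering of each collection of chords is enough. Of the $15$ matchings of six points, $11$ have at most one crossing, and the other four appear in (R4). So $\mathcal B(\mathbf d)$ is spanned by the following numbers of monomials, where we list the nonzero entries of $\mathbf d$ in any order.
$$\begin{array}{c|cccccc}
\mathbf d&1111&11111&111111&2111&21111&2211\\ \hline
\text{monomials}&3&5+1&11+3+1&2&6&3
\end{array}$$
These numbers equal $r(\mathbf d)$. There are $3$, $6$ and $15$ noncrossing partitions without singletons of $4$, $5$ and $6$ points. Giving two adjacent legs the same puncture excludes the partitions in which they share a block. Such a partition is counted by contracting the two legs to one, or by deleting them if they form the whole block. Thus
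$$r(2111)=6-3-1,\qquad r(21111)=15-6-3,\qquad r(2211)=6-2-1.$$

The other multidegrees of nonconstant monomials of degree at most $6$ are $11$, $111$, $22$, $211$, $221$, $33$, $321$, $3111$ and $222$. In each, a single monomial remains. It has no crossing, so it comes from an admissible partition and $r(\mathbf d)=1$.
\end{proof}

Next we treat products in which no index is repeated. In the following lemma $n=N$, indices are taken modulo $N$, and ``partition'' means noncrossing partition without singletons.

\begin{lem}\label{lem:key}
Let $N\ge7$, and suppose that $\theta$ is bijective in degrees less than $N$. Let $\mathcal M=\mathcal B(1,\ldots,1)\subset\mathcal B_N$. Let $\mathcal D\subseteq\mathcal M$ be the span of the products $s_\pi=\prod_{I\in\pi}s_I$, where $\pi$ is a partition of $[N]$ with at least two blocks. Put
$$e_i=s_{i-1,i+1}\,s_{[N]\setminus\{i-1,i+1\}}.$$
Then $\mathcal M=\mathcal D+Re_i$ for every $i$.
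\end{lem}

\begin{proof}
By hypothesis, in degrees less than $N$ we may use Lemma \ref{lem:necklace} and (\ref{eq:ear}) in $\mathcal B_N$, and we may expand in the basis of partitions.

An {\it interval} is a nonempty proper subset of $[N]$ consisting of cyclically consecutive indices. By (R1), elements with indices in an interval commute with elements with indices outside it. In particular, the factors of $s_\pi$ commute. Furthermore:
\begin{quote}
$(*)$ A product in $\mathcal M$ lies in $\mathcal D$ if the indices of one of its factors form an interval.
\end{quote}
To see this, move that factor to the front, and expand it and the remaining product separately. We will also use the fact that a partition with at least two blocks has at least two {\it outer} blocks, meaning blocks that are cyclically consecutive in the set being partitioned.

\smallskip
{\bf Step 1.} {\it The class of $e_i$ modulo $\mathcal D$ does not depend on $i$.}

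Suppose that $\{i-1,i,i+1\}$ and $\{j-1,j,j+1\}$ are disjoint. Apply (\ref{eq:ear}) at $j-1,j,j+1$ to the second factor of $e_i$. By $(*)$,
$$\alpha e_i\equiv s_{i-1,i+1}\,s_{j-1,j+1}\,s_{[N]\setminus\{i\pm1,j\pm1\}}\pmod{\mathcal D}.$$
The right side is symmetric in $i$ and $j$, so $e_i\equiv e_j$. Since $N\ge7$, this gives $e_i\equiv e_{i+4}\equiv e_{i+1}$. Write $\mathcal E=\mathcal D+Re_i$.

\smallskip
{\bf Step 2.} {\it A product in $\mathcal M$ lies in $\mathcal E$ if it has a factor $s_I$ such that $I\ne[N]$ contains three consecutive indices $i-1,i,i+1$.}

If $\#I=3$, use $(*)$. Otherwise, (\ref{eq:ear}) and $(*)$ let us replace $s_I$ by $\beta s_{i-1,i+1}s_{I\setminus\{i\pm1\}}$. The chord commutes with the other original factors, so we move it to the front and expand the rest. This gives terms $s_{i-1,i+1}s_\pi$, with $\pi$ a partition of $[N]\setminus\{i\pm1\}$. If $\pi$ has one block, the term is $e_i$. If not, $\pi$ has an outer block avoiding $i$. That block is an interval of $[N]$, and $(*)$ applies.

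\smallskip
Splitting off the first generator of each monomial shows that $\mathcal M$ is spanned by the products $s_Gs_\pi$, where $\#G\in\{2,3\}$ and $\pi$ is a partition of $[N]\setminus G$. It remains to show that these lie in $\mathcal E$.

\smallskip
{\bf Step 3.} {\it If $\pi$ has at least two blocks, then $s_Gs_\pi\in\mathcal E$.}

Choose an outer block $J$, and write $s_J$ first in $s_\pi$. Let $S$ be the interval running from the first element of $J$ to the last, so that $J\subseteq S\subseteq G\cup J\ne[N]$. If $S=J$ or $S=G\cup J$, apply $(*)$ to $s_J$ or to $s_Gs_J$. Otherwise $\#S\ge3$, and $G\setminus S$ is a single run of $(G,J)$. Expand $s_Gs_J$ by Lemma \ref{lem:necklace}. A term with one piece is a multiple of $s_{G\cup J}$, and Step 2 applies. A term with several pieces has a piece that avoids the run $G\setminus S$. That piece is an interval contained in $S$, and $(*)$ applies.

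\smallskip
{\bf Step 4.} {\it If $\pi$ has a single block $I$, then $s_Gs_I\in\mathcal E$.}

If $\#G=2$, then $I$ has at least five elements and is a union of at most two intervals, so Step 2 applies. Together with Step 3, this shows that every monomial beginning with a chord lies in $\mathcal E$.

If $\#G=3$, then $\#I\ge4$. By (\ref{eq:ear}), $s_I$ is a combination of products beginning with a chord and at most one $s_{\pi'}$ with two blocks. Step 3 handles $s_Gs_{\pi'}$. In the other terms, (R1) brings a chord to the front.
\end{proof}

\begin{thm}[Chen]\label{thm:main}
Let $R$ be a commutative ring in which $q^{\frac12}$ and $q+q^{-1}$ are invertible. For every $n$, the $R$-algebra $\mathcal S(\Sigma_{0,n+1};R)$ is generated by $\mathfrak S_n$, and its ideal of relations is generated by the commuting relations and the relations of types I and II.
\end{thm}

\begin{proof}
We first show that $\theta$ is bijective in degree $N$, for all $n$, by induction on $N$. By Lemma \ref{lem:low} we may assume $N\ge7$. Fix $\mathbf d$ of degree $N$, with its map $\ell:[N]\to[n]$.

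Consider a word $s_{I_1}\cdots s_{I_m}$ in the generators of $\mathcal B_N$, with the $I_k$ pairwise disjoint. Define $\lambda(s_{I_1}\cdots s_{I_m})\in\mathcal B_n$ by the right side of (\ref{eq:leading}), and extend $\lambda$ linearly. It has two properties.
\begin{enumerate}
\item[(a)] For words $a,b$ with disjoint sets of indices, $\lambda(ab)=q^c\lambda(a)\lambda(b)$, where $c$ depends only on the two sets. This follows from the definition of $\epsilon$.
\item[(b)] Let $f$ be a combination of words with the same set of indices. Then $\theta\lambda(f)$ is obtained from the expansion of $\theta(f)$ in partitions by discarding those that are inadmissible for $\ell$. Indeed, by Lemma \ref{lem:leading}, both are nested closures of the same combination of tangles.
\end{enumerate}
Let $f$ be a defining relation of $\mathcal B_N$ with no repeated index. Then $\theta\lambda(f)=0$ by (b), and so $\lambda(f)=0$ by Lemma \ref{lem:low}. By (a), $\lambda$ therefore induces a linear map $\mathcal M\to\mathcal B(\mathbf d)$. This map is surjective, because in a monomial of multidegree $\mathbf d$ we can give the $d_i$ occurrences of $i$ distinct legs. By (b) and the induction hypothesis, $\lambda(s_I)=0$ whenever $I\ne[N]$ and $\ell$ is not injective on $I$.

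By Lemma \ref{lem:key}, $\mathcal B(\mathbf d)$ is thus spanned by any one $\lambda(e_i)$ together with the $\lambda(s_\pi)$, for $\pi$ admissible with at least two blocks. If $\ell$ is injective, these are $r(\mathbf d)$ elements. Otherwise $\ell(u)=\ell(u+1)$ for some $u$. Then $\lambda(e_{u+3})=0$, and again $r(\mathbf d)$ elements suffice. This completes the induction.

It follows, by induction on the degree, that $\mathcal T_n\to\mathcal S_n$ is surjective. Let $\mathcal J\subset\mathcal T_n$ be the ideal generated by our relations. It lies in the kernel by Propositions \ref{prop:comm}--\ref{prop:I}. Conversely, let $f$ be an element of the kernel, of degree $N$. Its part of degree $N$ vanishes in $P\otimes\mathcal A_n\cong P\otimes\mathcal B_n$, so it lies in the ideal generated by the leading parts of the relations. Subtracting the corresponding element of $\mathcal J$ lowers the degree of $f$. By induction, $f\in\mathcal J$.
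\end{proof}

\begin{rmk}\label{rmk:compare}
The theorem does not depend on the way the relations are written. Take any list of valid identities whose leading parts yield (R1)--(R4). The count in Lemma \ref{lem:low} and the last paragraph above show that the ideal it generates contains every relation of degree at most $6$. This ideal therefore contains our list and equals $\mathcal J$.

This applies to the expanded list in \cite{Ch24}, whose entries correspond to ours one by one. There, (R1) is read off from the commuting relations, (R2) from the two identities of type II, (R4) from the first two identities of type I, and (R3) from the other eight and their mirrors.

That list must be read with its misprints corrected. In the arXiv version, for example:
\begin{itemize}
\item the factor $q^2-\qb^2$ in the formula for $[s_{123},s_{12}]$ should be $\beta(q-\qb)$;
\item the formula for $[s_{124},s_{13}]$ lacks the term $\beta t_1[s_{24},s_{13}]$;
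\item the formula for $\alpha s_{135}s_{246}$ has a superfluous term $-\qb^2s_{56}s_{13}s_{24}$.
\end{itemize}
None of these affects (R1)--(R4). We have not compared every printed coefficient, since the relations above are derived independently.
\end{rmk}

\section{Proofs of the identities of type I}\label{sec:proofs}

\begin{proof}[Proof of Proposition \ref{prop:I}]
Identity (\ref{eq:Id}) is the closure of Lemma \ref{lem:necklace} for six runs of one leg each. The sets $c$ with $\#c\le1$ contribute $(-\alpha+3\alpha)s_{123456}$. The other nonzero terms correspond to the ways of cutting a hexagon into two or three intervals of size at least two.

The remaining identities are closures of (\ref{eq:four}) for the following runs.
$$\begin{array}{cl|cl|cl}
&(A,B,C,D)&&(A,B,C,D)&&(A,B,C,D)\\ \hline
(\ref{eq:Ia})&(1,2,3,456)&(\ref{eq:Ie})&(123,3',4,5)&(\ref{eq:Ih})&(12,2'3',3,4)\\
(\ref{eq:Ib})&(1,23,4,56)&(\ref{eq:If})&(51,2,3,3'4)&(\ref{eq:Ii})&(123,3',4,1')\\
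(\ref{eq:Ic})&(12,3,4,56)&(\ref{eq:Ig})&(23,3'4,5,1)&(\ref{eq:Ij})&(12,2'3',3,1')
\end{array}$$
In each case, discard the terms having a factor with a single leg. The factors of each remaining term on the right are disjoint in $\Delta$, so we may reorder them. Order them so that no $i'$ occurs in an earlier factor than $i$, and close them separately. For instance, the runs $(123,3',4,5)$ leave
$$\alpha[1233'45]+q^2[1233'][45]+\qb^2[5123][3'4]+[123][3'45]$$
as the expansion of $[1234][3'5]$, and its closure is (\ref{eq:Ie}).

Only one term admits no such ordering, namely $q^2[122'3'][31']$ in the case of (\ref{eq:Ij}). Its first factor is the upper one at $\mathsf p_1$ and the lower one at $\mathsf p_3$. Exchange the heights at $\mathsf p_1$ by (\ref{eq:exchange}), with $I=3$ and $J=22'3'$. The closure of this term becomes
$$s_{13}s_{122'3}+(q^2-1)\big(s_{11}s_{22'3'3}+t_1s_{122'3'3}+\beta t_1s_{13}s_{22'3}\big),$$
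which is the second line of (\ref{eq:Ij}). The other five terms give the first line.
\end{proof}

\end{document}
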